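# Anomaly Cancellation Limits the Missing-Energy Signals of Spin-1 Dark Matter Mediators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $Z'$ boson that connects quarks to dark matter can appear at the Large Hadron Collider as a dijet resonance or as missing transverse momentum. Which search is more sensitive depends on the ratio of the dark matter coupling $g_\chi$ to the quark coupling $g_q$, which is usually treated as free. We show that every anomaly-free completion of the two-mediator model with one dark Higgs field and massive vector-like partners obeys $g_qg_\chi\le \frac92 g_q^2+\varepsilon^2$, where $\varepsilon$ measures the mixing of the Standard Model doublets with heavy fermions. For gauged baryon number $\varepsilon=0$, and the invisible branching ratio is at most 36%. A dijet limit then puts ceilings on $g_\chi$ and on the mono-jet and dark Higgs signals, independently of the field content of the completion. We extend the result to leptonic couplings and to several dark Higgs fields, and give a corresponding bound for the 2HDM+$Z'$ model.

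## 1. Introduction

The evidence for dark matter (DM) is gravitational, and the Large Hadron Collider (LHC) experiments look for its other interactions in two ways. Mono-$X$ searches select events in which DM recoils against a visible object and appears as missing transverse momentum ($E_T^{\rm miss}$). Resonance searches look for the mediator in its decays back to Standard Model (SM) particles. For a spin-1 mediator $Z'$ the comparison involves the scalar sector, because the dark Higgs $s$ that generates the $Z'$ mass can be produced together with the DM [2–4].

Argyropoulos, Brandt and Haisch [1] made this comparison in the two-mediator DM (2MDM) model [3] and in the 2HDM+$Z'$ model [5]. For the 2MDM benchmark with $g_q=0.25$ and $g_\chi=1$ they found $m_{Z'}>3.68$ TeV from dijets, against 1.52 TeV from mono-jets. Resonance searches also led in their second benchmark, and they suggested that this ordering is generic.

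Benchmarks cannot settle the question, since raising $g_\chi$ suppresses the dijet rate and enhances dark Higgs emission. The ATLAS $s+E_T^{\rm miss}$ search, for example, reaches 3.4 TeV in the above benchmark, but 4.8 TeV when $g_\chi$ is adjusted to the relic density [6] (see [7] for CMS). General analyses also leave $g_\chi/g_q$ free [3,8].

In the minimal anomaly-free models this ratio equals $9/2$ [9,10]. Dijets then provide the leading constraint in most of the parameter space [10], and invisible branching ratios of up to 35% have been reported [11]. Other anomaly-free charge assignments have smaller quark charges and larger invisible widths [12]. To our knowledge, no bound covering arbitrary completions has been given.

We show that the minimal models are the extreme case of a large class. Our results fall into four groups:

- (i) An inequality between $g_\chi$ and $g_q$ that holds for any number of new fermions, in any representations and with any mixing (Section 2.1).
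- (ii) Ceilings on both couplings and on the mono-$X$ rates, expressed through the dijet limit alone (Sections 2.2 and 2.3).
- (iii) Extensions to leptonic couplings and to several dark Higgs fields (Section 2.4).
- (iv) A charge-independent bound on the mono-Higgs rate in the 2HDM+$Z'$ model (Section 3).

Without mixing, the first step of our argument is the standard discrete anomaly condition [13]. What we add is its extension to mixed fermions and the consequences for the LHC. All rates are at leading order, and all experimental input is taken from published limits.

## 2. 2MDM model

### 2.1. Theory

The model contains a $U(1)'$ gauge boson with coupling $g'$, a singlet scalar $S$ with $\langle S\rangle=w/\sqrt2$, and a Majorana fermion $\chi$. The Yukawa coupling $S\chi\chi$ fixes the charges to satisfy $q_S=-2q_\chi$. With $g_\chi=g'q_\chi$, the relevant interactions are [1,3]

$$
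{\cal L}=-g_qZ'_\mu\sum_q\bar q\gamma^\mu q-\frac{g_\chi}{2}Z'_\mu\bar\chi\gamma^\mu\gamma_5\chi-\frac{g_\chi m_\chi}{m_{Z'}}\,s\bar\chi\chi+2g_\chi m_{Z'}\,sZ'_\mu Z'^\mu ,\qquad m_{Z'}=2g_\chi w. \tag{1}
$$

The signs of $g_q$ and $g_\chi$ play no role below, and we take both positive.

By a *completion* we mean a renormalisable theory with the SM gauge group times $U(1)'$ and three properties:

- (a) $S$ is the only field that breaks $U(1)'$.
- (b) At $\langle H\rangle=0$, the only massless fermions charged under $SU(2)_L$ are three quark doublets $Q$ and three lepton doublets $L$.
- (c) The $SU(2)_L^2\times U(1)'$ anomaly vanishes.

Condition (b) excludes new fermions that owe their mass to the SM Higgs field $H$. Such fermions would not decouple from Higgs observables [14]. The number, representations and $U(1)'$ charges of the new fermions are otherwise arbitrary. We neglect electroweak symmetry breaking in the $Z'$ couplings.

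We write all fermions as left-handed multiplets and denote by $X_R$ the diagonal matrix of $U(1)'$ charges in the SM representation $R$. For $R=Q,L$ there are $N_R$ copies of $R$ and $N_R-3$ copies of $\bar R$, connected by a mass matrix of full rank,

$$
{\cal M}_R={\cal M}_0+\frac{w}{\sqrt2}\,(\lambda_++\lambda_-). \tag{2}
$$

Here $\lambda_+$ and $\lambda_-$ are the Yukawa couplings to $S$ and $S^*$.

Let $U_R$ be an $N_R\times3$ matrix whose orthonormal columns span the kernel of ${\cal M}_R$. These columns are the SM doublets, and their $Z'$ couplings form the matrix $g'U_R^\dagger X_RU_R$. We define

$$
\nu=\frac{3\,{\rm Tr}\,U_Q^\dagger X_QU_Q+{\rm Tr}\,U_L^\dagger X_LU_L}{q_S},\qquad
\Delta=\frac{9V_Q+V_L}{q_S^2},\qquad
V_R=\big\|(1-U_RU_R^\dagger)X_RU_R\big\|^2, \tag{3}
$$

where $\|A\|^2={\rm Tr}\,A^\dagger A$. The quantity $\nu$ is the anomaly of the light fermions, computed from their physical couplings and measured in units of $q_S$. The quantity $\Delta$ vanishes exactly when the light doublets can be chosen as $U(1)'$ eigenstates. Finally, let $m_F$ be the smallest heavy mass in the $Q$ and $L$ sectors, and set

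$$
y^2=9\,\big\|(\lambda_+-\lambda_-)U_Q\big\|^2+\big\|(\lambda_+-\lambda_-)U_L\big\|^2 . \tag{4}
$$

**The bound.** Every completion satisfies

$$
\{\nu\}\big(1-\{\nu\}\big)\;\le\;\Delta\;\le\;\frac{y^2w^2}{2m_F^2}, \tag{5}
$$

where $\{\nu\}$ is the fractional part of $\nu$.

For the couplings (1) one has $|\nu|=9g_q/(2g_\chi)$. The left-hand side of (5) is even in $\nu$ and is at least $|\nu|(1-|\nu|)$. Multiplying by $2g_\chi^2/9$ and eliminating $w$ gives

$$
\boxed{\;g_qg_\chi\le\frac92\,g_q^2+\varepsilon^2,\qquad \varepsilon=\frac{y\,m_{Z'}}{6\,m_F}.\;} \tag{6}
$$

If the $Z'$ gauges baryon number, the SM fermions are charge eigenstates and $\Delta=0$. Then $\nu$ is an integer, so for $g_q\neq0$

$$
\frac{g_\chi}{g_q}=\frac{9}{2n},\qquad n=1,2,3,\ldots \tag{7}
$$

**Derivation.** Condition (c) reads

$$
\sum_R I_R\,{\rm Tr}\,X_R=0,\qquad I_R=\tfrac23\,j(j+1)(2j+1)\,d_R , \tag{8}
$$

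where $j$ is the weak isospin and $d_R$ is the colour dimension. The index $I_R$ is always an integer, and it is even for integer $j$. In particular $I_Q=3$ and $I_L=1$. By (a), an entry of a mass matrix can be non-zero only if the charges of its two fermions add up to an element of $q_S\mathbb Z$.

Consider first the representations with $j\neq0$ and no massless states. There are three cases.

- If $R$ is complex, its mass matrix with $\bar R$ is square and invertible. Some term of the determinant is non-zero, so ${\rm Tr}\,X_R+{\rm Tr}\,X_{\bar R}\in q_S\mathbb Z$.
- If $R$ is real, the same argument for the symmetric mass matrix gives $2\,{\rm Tr}\,X_R\in q_S\mathbb Z$. In this case $j$ is an integer and $I_R$ is even.
- If $R$ is pseudoreal, the mass matrix is antisymmetric. A non-zero term of its Pfaffian gives ${\rm Tr}\,X_R\in q_S\mathbb Z$.

In each case the contribution to (8) lies in $q_S\mathbb Z$.

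Now take $R=Q$ or $L$. For a set $J$ of three copies of $R$, let $q_J$ be the sum of their charges and $U_J$ the corresponding $3\times3$ block of $U_R$. Put $p_J=|\det U_J|^2$.

If $p_J\ne0$, no non-zero vector in the kernel of ${\cal M}_R$ vanishes on $J$. The square matrix obtained by deleting the columns $J$ from ${\cal M}_R$ is therefore invertible, which implies

$$
{\rm Tr}\,X_R+{\rm Tr}\,X_{\bar R}-q_J\in q_S\mathbb Z .
$$

Inserting this into (8), we find that

$$
{\cal N}=\frac{3q_J+q_K}{q_S}\in\mathbb Z\qquad\text{whenever}\quad p_J^{Q}\,p_K^{L}\neq0 . \tag{9}
$$

The Cauchy–Binet formula gives

$$
\sum_J p_J\,e^{t q_J}=\det\big(U_R^\dagger e^{tX_R}U_R\big). \tag{10}
$$

Setting $t=0$ shows that the $p_J$ form a probability distribution, of the determinantal type discussed in [15]. The first two derivatives of the logarithm of (10) at $t=0$ give its mean and variance:

$$
\langle q_J\rangle={\rm Tr}\,U_R^\dagger X_RU_R,\qquad
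{\rm Var}\,q_J={\rm Tr}\,U_R^\dagger X_R^2U_R-{\rm Tr}\,(U_R^\dagger X_RU_R)^2=V_R .
$$

If $J$ and $K$ are drawn independently, ${\cal N}$ is thus an integer-valued random variable with mean $\nu$ and variance $\Delta$. Let $m=\lfloor\nu\rfloor$. Every integer obeys $({\cal N}-m)({\cal N}-m-1)\ge0$. Averaging gives $\Delta+(\nu-m)(\nu-m-1)\ge0$, which is the first inequality in (5).

For the second inequality, note that gauge invariance of (2) means

$$
X_{\bar R}{\cal M}_R+{\cal M}_RX_R=-\frac{q_Sw}{\sqrt2}(\lambda_+-\lambda_-).
$$

Multiplying on the right by $U_R$ and using ${\cal M}_RU_R=0$ leads to

$$
{\cal M}_R\,(1-U_RU_R^\dagger)X_RU_R=-\frac{q_Sw}{\sqrt2}(\lambda_+-\lambda_-)U_R . \tag{11}
$$

On the orthogonal complement of its kernel, ${\cal M}_R$ stretches every vector by at least $m_F$. The squared norm of the left-hand side is therefore at least $m_F^2V_R$. Adding the two sectors with weights 9 and 1 completes the derivation of (5).

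**Saturation.** Every value in (7) occurs. Give the quarks the charge $q_q$, put $z=9q_q/(2n)$, and add $n$ copies of the colour singlets

$$
(\mathbf 2,\pm\tfrac12,-z),\qquad(\mathbf 1,\pm1,z),\qquad 2\times(\mathbf 1,0,z). \tag{12}
$$

The entries denote the $SU(2)_L$ representation, the hypercharge and the $U(1)'$ charge. For $n=1$ this is a model of [9].

The quarks contribute $9q_q$ to the $SU(2)_L^2\times U(1)'$ anomaly and $-9q_q/2$ to the $U(1)_Y^2\times U(1)'$ anomaly. Each copy of (12) contributes $-2z$ and $z$, so both anomalies cancel. All other anomalies vanish separately for the SM and for (12). A scalar with $q_S=-2z$ makes all new fermions massive, and one neutral singlet serves as $\chi$.

The term $\varepsilon^2$ in (6) cannot be dropped. In the effective $Z'$ construction of [16], the quarks are neutral. They mix by an angle $\theta$ with vector-like partners of charge $q_S$, through a Yukawa coupling $\lambda$. One then has

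$$
g_q=2g_\chi\sin^2\theta,\qquad m_F\sin\theta=\frac{\lambda w}{\sqrt2},\qquad y^2=27\lambda^2\cos^2\theta .
$$

It follows that $\varepsilon^2=3g_qg_\chi\cos^2\theta$. For small $\theta$, the coefficient of $\varepsilon^2$ in (6) is thus within a factor of three of the best possible one.

### 2.2. Experimental constraints

As in [1], we assume that the $Z'$ can decay only to quarks and to $\chi$. Neglecting quark masses, the partial widths are

$$
\Gamma_q=\frac{3g_q^2m_{Z'}}{2\pi},\qquad \Gamma_\chi=\frac{g_\chi^2m_{Z'}}{24\pi}\,\beta_\chi^3,\qquad \beta_\chi^2=1-\frac{4m_\chi^2}{m_{Z'}^2}. \tag{13}
$$

The top-quark mass changes $\Gamma_q$ by 2% at $m_{Z'}=0.5$ TeV and by 0.1% at 1 TeV. For gauged baryon number, (7) gives

$$
\rho\equiv\frac{\Gamma_\chi}{\Gamma_q}=\frac{9\beta_\chi^3}{16n^2}\le\frac9{16},\qquad {\rm BR}(Z'\to\chi\chi)\le\frac{9}{25}. \tag{14}
$$

The relative width is then below $0.75\,g_q^2$. We restrict ourselves to $g_q\lesssim0.45$, where it stays below 15%, and use the narrow-width approximation. Broader mediators call for other searches [17].

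At fixed masses, the dijet rate and the rates for $Z'\to\chi\chi$ with initial-state radiation are proportional to

$$
r_q=\frac{g_q^2}{1+\rho},\qquad r_\chi=\rho\,r_q , \tag{15}
$$

respectively. ATLAS and CMS quote a limit $g_0(m_{Z'})$ on the coupling of a $Z'$ that decays only to quarks. In the 2MDM model this limit reads $r_q\le g_0^2$.

On its own, $r_q\le g_0^2$ bounds neither $g_\chi$ nor $r_\chi$. Together with (7) and (14) it gives

$$
g_q\le\frac54\,g_0,\qquad g_\chi\le\frac{45}{8}\,g_0,\qquad w\ge\frac{4\,m_{Z'}}{45\,g_0},\qquad r_\chi\le\frac{9}{16}\,\beta_\chi^3\,g_0^2 . \tag{16}
$$

These bounds hold for all $m_s$, and the first three also hold for $m_\chi>m_{Z'}/2$. They are attained for $n=1$ and light DM. The last bound depends only on a ratio of partial widths, so it survives if further decay channels are open.

To compare with mono-$X$ searches, we define signal strengths relative to the benchmark $g_q=0.25$, $g_\chi=1$ at the same masses, taking $m_\chi<m_{Z'}/2$. The benchmark has $\rho=4\beta_\chi^3/9$. The mono-jet signal strength, and likewise that of the mono-photon, mono-$W$ and mono-$Z$ signals, therefore satisfies

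$$
\mu_j\le\frac{81}{4}\Big(1+\frac49\beta_\chi^3\Big)g_0^2\le\frac{117}{4}\,g_0^2 . \tag{17}
$$

Consider next $q\bar q\to\chi\chi s$ with $m_s<2m_\chi$. By (1), every tree diagram carries the factor $g_qg_\chi^2$. When the energy of $s$ is well above the $Z'$ width, only one $Z'$ propagator at a time can be resonant. The rate then scales as $g_q^2g_\chi^4/(\Gamma_q+\Gamma_\chi)$, whichever propagator it is. Hence $\mu_s=g_\chi^2\mu_j$ and

$$
\mu_s\le\frac{117}{4}\Big(\frac{45}{8}\Big)^2g_0^4\simeq 925\,g_0^4 . \tag{18}
$$

Parton densities, acceptances and the branching ratios of $s$ cancel in (17) and (18).

A ceiling remains in the presence of mixing. From (13) we have $g_\chi\ge6g_q\sqrt\rho$, and from (15) $g_q^2=r_q+r_\chi$. The bound (6) then implies

$$
(r_q+r_\chi)\Big(\sqrt{r_\chi/r_q}-\frac34\Big)\le\frac{\varepsilon^2}{6}.
$$

The derivative of the left-hand side with respect to $r_q$ is $\frac12\sqrt\rho\,(1-\rho)-\frac34$, which is negative for all $\rho$. We may therefore replace $r_q$ by $g_0^2$. If $r_\chi$ exceeds $9g_0^2/16$, the first factor is then at least $25g_0^2/16$. In either case,

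$$
\sqrt{r_\chi}\le\frac34\,g_0+\frac{8\,\varepsilon^2}{75\,g_0}. \tag{19}
$$

### 2.3. Summary table

Table 1 evaluates the ceilings for three values of $g_0$. The first is the smallest coupling reached by the CMS scouting search, which covers 0.6 TeV to 1.8 TeV [18]. The second is an intermediate value.

The third follows from the recast in [1] of the ATLAS search [19]. It excludes the benchmark with $m_\chi=0.2$ TeV up to 3.68 TeV. By (15), this means $g_0\le0.21$ between 2 TeV and 3.68 TeV.

| $g_0$ | $g_q$ | $g_\chi$ | $\mu_j$ | $\mu_s$ |
|---|---|---|---|---|
| 0.04 | 0.05 (0.15) | 0.23 (3.2) | 0.047 (1.1) | 0.0024 (11) |
| 0.10 | 0.13 (0.24) | 0.57 (3.0) | 0.30 (2.4) | 0.093 (22) |
| 0.21 | 0.27 (0.34) | 1.2 (2.7) | 1.3 (3.8) | 1.8 (27) |

**Table 1.** Upper bounds (16)–(18) for gauged baryon number. The numbers in parentheses are reached when $g_\chi/g_q$ is left free. They refer to light DM at the point with $r_q=g_0^2$ and a relative width of 15%, where $1+\rho=\sqrt{0.1\pi}/g_0$.

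The ceiling on the mono-jet rate lies a factor of 3 to 23 below the comparison point. For $s+E_T^{\rm miss}$ the factor ranges from 15 to about 5000. Three further consequences follow.

First, the dijet limit of [1] is no longer tied to one benchmark. For $g_q=0.25$ one has $r_q\ge0.040$ for all allowed $g_\chi$, $m_\chi$ and $m_s$, while the benchmark has $r_q=0.0435$ at 3.68 TeV. The dijet rate at this mass can thus drop by at most 8%.

Second, a mono-$X$ search covers new parameter space only if its limit on the signal strength lies below (17) or (18). The mono-jet limit of [1] has $\mu_j\ge1$ above 1.52 TeV. It therefore adds nothing at any such mass where $g_0<0.18$.

Third, the relic-density scenarios of [6] keep $g_q=0.25$ and raise $g_\chi$. None of their points with $g_\chi>9/8$ can arise from gauged baryon number with one dark Higgs field. By (6), a completion of such a point needs heavy doublets that mix with the SM ones and satisfy

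$$
m_F\le\frac{y\,m_{Z'}}{3\sqrt{g_\chi-9/8}} . \tag{20}
$$

The conventional benchmark has $|\nu|=9/8$ and strictly requires mixing as well. The nearby choice $g_q=0.25$, $g_\chi=1.125$ does not.

### 2.4. Further considerations

**Leptonic couplings.** We now allow arbitrary SM charges and kinetic mixing, keeping $\Delta=0$. We assume one Higgs doublet, renormalisable SM Yukawa couplings and family-universal quark charges. The $Z'$ is taken to be heavy enough that SM masses and $Z$–$Z'$ mass mixing can be neglected.

Invariance of the Yukawa couplings relates the $Z'$ couplings of the chiral fermions to that of the Higgs doublet:

$$
g_u=g_Q+g_H,\qquad g_d=g_Q-g_H,\qquad g_{e_i}=g_{L_i}-g_H .
$$

Kinetic mixing adds a multiple of hypercharge to these couplings, which drops out of $9g_Q+\sum_i g_{L_i}$. Hence (5) gives

$$
9g_Q+\sum_i g_{L_i}=2ng_\chi,\qquad n\in\mathbb Z .
$$

In units of $m_{Z'}/(24\pi)$, the widths to quarks, charged leptons and DM obey

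$$
\Gamma_q=36g_Q^2+18g_H^2,\qquad \Gamma_\ell=\sum_i\big[g_{L_i}^2+(g_{L_i}-g_H)^2\big],\qquad \Gamma_\chi\le g_\chi^2 .
$$

For $n\neq0$ we use $9|g_Q|\le\frac32\sqrt{\Gamma_q}$ and $|\sum_i g_{L_i}|\le\sqrt{3\Gamma_\ell}$ to obtain

$$
\sqrt{\Gamma_\chi}\le\frac34\sqrt{\Gamma_q}+\frac{\sqrt3}{2}\sqrt{\Gamma_\ell}. \tag{21}
$$

Small leptonic couplings thus change (14) only slightly.

For $n=0$, convexity gives $\Gamma_\ell\ge54g_Q^2+18g_Qg_H+3g_H^2$. The minimum of this expression divided by $\Gamma_q$ is the smaller root of $24x^2-40x+3=0$, so

$$
\frac{\Gamma_\ell}{\Gamma_q}\ge\frac{10-\sqrt{82}}{12}\simeq0.079 . \tag{22}
$$

If (22) fails, then $n\neq0$ and (21) gives $\Gamma_\chi<\Gamma_q$. A mediator in this class can therefore have $\Gamma_\chi\ge\Gamma_q$ only if its charged-lepton width is at least 7.8% of its quark width.

**Several dark Higgs fields.** Suppose that baryon number is broken by $k$ singlets $S_j$, one of which gives $\chi$ its mass. We choose their charges $q_j$ to be positive. We assume that the renormalisable potential has no continuous phase symmetry besides $U(1)'$, so that no massless Goldstone boson arises. Then

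$$
\frac{g_\chi}{g_q}\le\frac92\cdot3^{\,k-1}. \tag{23}
$$

To see this, assign to each monomial of the potential an integer vector whose $j$-th entry is the power of $S_j$ minus that of $S_j^*$. These vectors are orthogonal to $(q_1,\ldots,q_k)$, and by assumption $k-1$ of them are independent. Arrange these as the rows of a matrix. Then $q_j=m_jq_0$, where the integers $m_j$ are the moduli of its maximal minors. A similar use of minors appears in [20].

The moduli of the entries in each row add up to at most 4, and both signs occur. The positive entries thus add up to at most 3, and so do the moduli of the negative entries. Schinzel's inequality [21] bounds the modulus of a real determinant by the product, over its rows, of the larger of these two sums. Hence $m_j\le3^{k-1}$.

All mass terms carry charges in $q_0\mathbb Z$, so the argument leading to (9) gives $q_0\le9|q_q|$. Together with $|q_\chi|=q_j/2$, this proves (23).

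Equality holds for the clockwork potential $\sum_jS_j^3S_{j+1}^*+{\rm h.c.}$ [22]. One couples the set (12) with $n=1$ to $S_1$, and a pair of singlets with charges $\pm q_k/2$ to $S_k$. A $\mathbb Z_2$ symmetry forbids the Dirac mass of this pair.

## 3. 2HDM+$Z'$ model

In the second model studied in [1], the mono-Higgs signal arises from $Z'\to Ah$ followed by $A\to\chi\chi$. We keep the type-II Yukawa sector and the alignment limit, but allow arbitrary family-universal charges.

Yukawa invariance fixes the charges of the two doublets to be $q_2=q_u-q_Q$ and $q_1=q_Q-q_d$. The $Z'Ah$ vertex is proportional to $(q_2-q_1)\sin\beta\cos\beta$. The combination $q_2-q_1=q_u+q_d-2q_Q$ is, up to a sign, the $SU(3)^2\times U(1)'$ anomaly of one quark family. An anomaly therefore controls the $E_T^{\rm miss}$ signal here too.

Bounding the phase-space factor for $Ah$ by one and neglecting quark masses, we have

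$$
\Gamma(Z'\to Ah)\le\frac{g'^2m_{Z'}}{192\pi}\,(q_u+q_d-2q_Q)^2\sin^22\beta,\qquad
\Gamma_q=\frac{3g'^2m_{Z'}}{8\pi}\,(2q_Q^2+q_u^2+q_d^2). \tag{24}
$$

The Cauchy–Schwarz inequality gives

$$
(q_u+q_d-2q_Q)^2\le4\,(2q_Q^2+q_u^2+q_d^2).
$$

For a leptophobic $Z'$ the lepton Yukawa couplings force $q_1=0$, so $q_d=q_Q$ and the factor 4 improves to $4/3$. The resonant production cross section cancels in the ratio of rates, and we obtain

$$
\frac{\sigma(pp\to Z'\to Ah)}{\sigma(pp\to Z'\to q\bar q)}\le
\begin{cases}1/18&\text{for any charges,}\\[1mm] 1/54&\text{for a leptophobic }Z',\end{cases} \tag{25}
$$

where $q\bar q$ includes $t\bar t$. The charges used in [1] give $1/72$ for $\tan\beta=1$ and light scalars. No other leptophobic assignment can raise this ratio by more than a third.

## 4. Outlook

We have shown that the ordering of searches found in [1] has a structural origin. The dark Higgs field sets the DM coupling, and the same field has to give mass to the fermions that cancel the quark anomaly. For gauged baryon number with one dark Higgs field this limits $g_\chi/g_q$ to $9/2$, whatever those fermions are. Dijet data then bound the dark coupling and the resonant mono-$X$ rates. The model with $n=1$ gives the largest signals at a given dijet rate, which makes it a natural benchmark.

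The result does not say that resonance searches win for every spin-1 mediator. Mixing with heavy fermions and additional dark Higgs fields both permit larger invisible rates, and (19), (20) and (23) quantify by how much. A $Z'$ with anomaly-free SM charges also escapes (14), but is then subject to (22). We have not considered a Dirac DM particle with a vector coupling, or mediators too broad for resonance searches. Near the end of the dijet reach the ceiling on $\mu_s$ exceeds one, so dark Higgs searches may still lead there.

Because (18) scales as $g_0^4$, each improvement of the dijet limit lowers the allowed dark Higgs signal quickly. A confirmed 2MDM signal above (17) or (18) would show that the $Z'$ is not the gauge boson of baryon number broken by a single field.

## References

1. S. Argyropoulos, O. Brandt and U. Haisch, arXiv:2109.13597.
2. F. Kahlhoefer, K. Schmidt-Hoberg, T. Schwetz and S. Vogl, arXiv:1510.02110.
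3. M. Duerr, F. Kahlhoefer, K. Schmidt-Hoberg, T. Schwetz and S. Vogl, arXiv:1606.07609.
4. M. Duerr et al., arXiv:1701.08780.
5. A. Berlin, T. Lin and L.-T. Wang, arXiv:1402.7074.
6. ATLAS Collaboration, Phys. Rev. Lett. 134 (2025) 121801, arXiv:2407.10549.
7. CMS Collaboration, arXiv:2604.20999.
8. M. Fairbairn, J. Heal, F. Kahlhoefer and P. Tunney, arXiv:1605.07940.
9. M. Duerr, P. Fileviez Pérez and M. B. Wise, arXiv:1304.0576.
10. S. Caron, J. A. Casas, J. Quilis and R. Ruiz de Austri, arXiv:1807.07921.
11. J. Butterworth, H. Debnath, P. Fileviez Pérez and Y. Yeh, arXiv:2405.03749.
12. J. Ellis, M. Fairbairn and P. Tunney, arXiv:1807.02503.
13. L. E. Ibáñez and G. G. Ross, Phys. Lett. B 260 (1991) 291; T. Banks and M. Dine, Phys. Rev. D 45 (1992) 1424.
14. B. A. Dobrescu and F. Yu, arXiv:2112.05392.
15. R. Lyons, Publ. Math. IHÉS 98 (2003) 167.
16. P. J. Fox, J. Liu, D. Tucker-Smith and N. Weiner, arXiv:1104.4127.
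17. CMS Collaboration, arXiv:2603.25458.
18. CMS Collaboration, arXiv:2510.21641.
19. ATLAS Collaboration, arXiv:1910.08447.
20. I. P. Ivanov, V. Keus and E. Vdovin, arXiv:1112.1660.
21. A. Schinzel, Colloq. Math. 38 (1978) 319.
22. K. Choi and S. H. Im, arXiv:1511.00132; D. E. Kaplan and R. Rattazzi, arXiv:1511.01827.
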